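# A short proof of Luna's finiteness theorem in arbitrary characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bate, Geranios and Martin proved that a reductive subgroup $H$ of a reductive group $G$ is $G$-completely reducible if and only if $N_G(H)$ is reductive and $X^H/\!/N_G(H)\to X/\!/G$ is finite for every affine $G$-variety $X$. We give a short proof of the full theorem. Finiteness is tested on a single fibre, the null cone of a representation. The converse and the reductivity of $N_G(H)$ both come from one explicit vector whose stabilizer is $N_G(H)$.

## 1. Introduction

Let $k$ be an algebraically closed field of any characteristic. Reductive groups need not be connected, subgroups are closed, and modules are rational and finite-dimensional. Varieties, stabilizers and fixed-point sets are reduced.

Throughout, $G$ is a reductive group, $H$ is a reductive subgroup, and $N=N_G(H)$. We write $Y(G)$ for the set of cocharacters of $G$. A vector $v$ in a $G$-module is *unstable* if $0\in\overline{Gv}$.

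**Theorem.** *The following are equivalent.*

- **(i)** *$H$ is $G$-completely reducible.*
- **(ii)** *$N$ is reductive, and for every affine $G$-variety $X$ the natural morphism $\psi_X\colon X^H/\!/N\to X/\!/G$ is finite.*
- **(iii)** *For every $G$-module $V$ and every unstable $v\in V^H$, there is $\lambda\in Y(C_G(H))$ with $\lim_{t\to0}\lambda(t)v=0$.*
- **(iv)** *No $G$-module contains a nonzero unstable vector fixed by $N$.*

The equivalence of (i) and (ii) is the main theorem of Bate, Geranios and Martin [BGM, Theorem 1.1]. Conditions (iii) and (iv) are the intermediate steps of our proof.

### Previous work

In characteristic zero, (i) is automatic and (ii) is due to Luna [L], who used étale slices. These need not exist in positive characteristic, where the only proof I know of is that of [BGM]. It establishes finiteness in three stages.

1. The map $\psi_X$ has finite fibres. This uses the description of complete reducibility by closed orbits of generic tuples [BMR, BMRT]. It also uses Martin's theorem [M] that $K^n/\!/K\to G^n/\!/G$ is finite for reductive $K\subseteq G$. (Cotner [C] has since reproved and generalized Martin's theorem using Bruhat–Tits theory.)
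2. The map $\psi_X$ has closed image. This uses quotients of projective and weighted projective varieties.
3. The map $\psi_X$ is finite. This uses an auxiliary module with prescribed generic stabilizers, results on normalizations of quotients, and an inseparable form of Zariski's Main Theorem.

The converse is proved there using a quotient of a space of matrix tuples. The reductivity of $N$ is quoted from [BMR].

### What is new

The contribution of this paper is the proof, which uses none of the tools just listed and no result of [BGM]. There are two simplifications.

- **The three stages are replaced by one graded argument** (Section 4). Once $N$ is reductive, (iii) gives finiteness directly, by Hilbert's null-cone criterion [Hi]. No other fibre needs to be examined.
- **One vector gives the remaining assertions** (Section 5). It is a tensor power of the Plücker vector of the linear span of $H$ in a suitable matrix algebra. Condition (iv) forces its orbit to be closed, and this yields both (i) and the reductivity of $N$.

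Several ingredients are known. Lemma 1 is due to Kempf [K], and its consequence (i)⇒(iii) is in Bate [Ba, Theorem 4.4]. That implication is also used in [BGM, §5] to prove that the image is closed. Passing to a module and applying Hilbert's criterion is a classical device; as I recall, it also appears in characteristic-zero treatments of Luna's theorem. The open-cell argument in Proposition 5 is that of [BMRT, Theorem 3.3], where a special case is credited to Kraft and Kuttler. We prove all these steps, so that only the classical facts of Section 2 are assumed.

## 2. Classical facts

The group $G$ acts on $Y(G)$ by conjugation, written $g\cdot\lambda$. For $\lambda\in Y(G)$, let $P_\lambda$ be the group of $g\in G$ for which $\lim_{t\to0}\lambda(t)g\lambda(t)^{-1}$ exists. Let $U_\lambda$ be the subgroup where this limit is $1$, and let $L_\lambda\subseteq P_\lambda$ be the centralizer of $\lambda$.

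Following Serre, and [BMR, §6] for disconnected groups, $H$ is *$G$-completely reducible* if, whenever $H\subseteq P_\lambda$, there is $\mu\in Y(G)$ with $P_\mu=P_\lambda$ and $H\subseteq L_\mu$.

For a $G$-module $V$, let $V_{\lambda,\ge r}$ be the sum of the $\lambda$-weight spaces of weight at least $r$. It follows from the definitions that $P_\lambda$ preserves $V_{\lambda,\ge r}$. Similarly, if $v$ is fixed by $\lambda$ and $u\in U_{-\lambda}$, then $uv-v$ involves only negative $\lambda$-weights.

**(A) Algebraic groups** ([Bo], [S]; see [BMR, §6] for disconnected $G$).

- Any two groups $P_\lambda$, $P_\mu$ contain a common maximal torus of $G$.
- If $P_\mu=P_\lambda$, then $L_\mu=L_{u\cdot\lambda}$ for some $u\in U_\lambda$.
- The set $P_\lambda U_{-\lambda}$ contains an open neighbourhood of $1$ in $G$.
- Orbits are open in their closures, and orbit maps $G\to Gx$ are open.
- Every affine $G$-variety is isomorphic to a closed $G$-stable subvariety of a $G$-module.
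- Every subgroup of $G$ is the stabilizer of a line in some $G$-module (Chevalley).

**(B) Invariants** (Nagata, Haboush [Ha]; see [N, Chapter 3]). Let a reductive group $K$ act on an affine variety $X$. Then $k[X]^K$ is finitely generated and $X\to X/\!/K$ is surjective. If $X'\subseteq X$ is closed and $K$-stable, then every element of $k[X']^K$ has a positive power that extends to an element of $k[X]^K$.

**(C) The Hilbert–Mumford criterion** ([MFK, Chapter 2], [K, Theorem 1.4]). For a vector $v$ in a $G$-module $V$, the following are equivalent: $v$ is unstable; all homogeneous invariants of positive degree vanish at $v$; and $v\in V_{\lambda,\ge1}$ for some $\lambda\in Y(G)$.

**(D) Matsushima's criterion** (Richardson [R] in arbitrary characteristic). A point of an affine $G$-variety whose orbit is closed has reductive stabilizer.

Fact (D) is used only to show that $N$ is reductive.

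## 3. Destabilizing inside the centralizer

**Lemma 1** (Kempf). *If $v\in V$ is unstable, there is $\lambda\in Y(G)$ with $v\in V_{\lambda,\ge1}$ and $G_v\subseteq P_\lambda$.*

*Proof.* Let $\|\lambda\|^2$ be the sum of the squares of the weights of $\lambda$, with multiplicity, on a fixed faithful $G$-module. This integer is invariant under conjugation. It defines a positive definite quadratic form on $Y(T)$ for each maximal torus $T$.

For a set $\Sigma$ of $T$-weights of $V$ and an integer $r\geq1$, consider the polyhedron
$$\{x\in Y(T)\otimes\mathbb R:\ \langle\chi,x\rangle\ge r\text{ for all }\chi\in\Sigma\}.$$
If it is nonempty, it has a unique shortest point, by convexity. This point is proportional to $r$. It is rational, being the orthogonal projection of $0$ onto the affine span of a face. There are only finitely many pairs $(T,\Sigma)$ up to conjugacy, so we can fix $r$ such that all these shortest points are lattice points.

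The set $\{\lambda\in Y(G):v\in V_{\lambda,\ge r}\}$ is nonempty by (C). Let $\Lambda$ be the set of its elements of least norm. Then:

- **(a)** Each $Y(T)$ contains at most one element of $\Lambda$. This follows from the choice of $r$, on taking for $\Sigma$ the $T$-weights occurring in $v$.
- **(b)** If $\lambda\in\Lambda$ and $g$ lies in $G_v$ or in $P_\lambda$, then $g\cdot\lambda\in\Lambda$. Indeed, in both cases $v\in gV_{\lambda,\ge r}=V_{g\cdot\lambda,\ge r}$.

Let $\lambda\in\Lambda$ and $g\in G_v$. Choose a maximal torus $T$ of $G$ inside $P_\lambda\cap gP_\lambda g^{-1}$. Both $T$ and $g^{-1}Tg$ are maximal tori of $P_\lambda$. So there are $p,q\in P_\lambda$ with $p\cdot\lambda\in Y(T)$ and $q\cdot\lambda\in Y(g^{-1}Tg)$.

By (b), both $p\cdot\lambda$ and $gq\cdot\lambda$ lie in $\Lambda\cap Y(T)$, and by (a) they are equal. Hence $p^{-1}gq\in L_\lambda$, and so $g\in P_\lambda$. ∎

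**Corollary 2.** *(i) implies (iii).*

*Proof.* Let $v\in V^H$ be unstable, and take $\lambda$ as in Lemma 1. Then $H\subseteq G_v\subseteq P_\lambda$. By (i) and (A), we have $H\subseteq L_{u\cdot\lambda}$ for some $u\in U_\lambda$. Thus $u\cdot\lambda\in Y(C_G(H))$, and $v\in V_{\lambda,\ge1}=V_{u\cdot\lambda,\ge1}$. ∎

## 4. Finiteness is decided on the null cone

**Proposition 3.** *Suppose that $N$ is reductive. Then (iii) implies (ii), and (ii) implies (iv).*

*Proof.* For a $G$-module $V$, put
$$R=k[V]^G,\qquad S=k[V^H]^N.$$
These are finitely generated graded algebras with degree-zero part $k$, and restriction $R\to S$ preserves degrees. Write $R_+$ and $S_+$ for their parts of positive degree.

Assume (iii). Consider a point of $V^H/\!/N$ at which the ideal $R_+S$ vanishes. By (B) it is the image of some $v\in V^H$, and by (C) this $v$ is unstable. By (iii), $0\in\overline{Nv}$, so $S_+$ vanishes at $v$. The Nullstellensatz now gives
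$$\sqrt{R_+S}=S_+,$$
so $S/R_+S$ is finite-dimensional. Choose homogeneous $s_1,\dots,s_n\in S$ whose images span it. Induction on degree gives $S=\sum_i Rs_i$. Thus $\psi_V$ is finite.

Now let $X$ be any affine $G$-variety, embedded as a closed $G$-stable subvariety of a module $V$. Then $X^H$ is closed and $N$-stable in $V^H$. If $f\in k[X^H]^N$, then by (B) some positive power of $f$ extends to an element $s\in S$. We have just shown that $s$ satisfies a monic equation over $R$. Restricting this equation to $X^H$ shows that $f$ is integral over $k[X]^G$. Since $k[X^H]^N$ is finitely generated, $\psi_X$ is finite. This proves (ii).

Next assume (ii), and suppose that $v\in V$ is nonzero, unstable and fixed by $N$. Then $N$ acts trivially on the line $kv\subseteq V^H$. By (B), some $s\in S$ is nonconstant on this line. But $s$ is integral over $R$, and every element of $R$ is constant on $kv$ by (C). So $s$ takes only finitely many values on $kv$, a contradiction. ∎

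## 5. A vector whose stabilizer is the normalizer

The next lemma uses only the standing assumption that $H$ is reductive.

**Lemma 4.** *There are a $G$-module $E$ and a vector $e\in E$ such that:*

- **(a)** *$G_e=N$;*
- **(b)** *if $H\subseteq P_\lambda$, then $e\in E_{\lambda,\ge0}$;*
- **(c)** *if $H\subseteq P_\lambda$ and $\lambda$ fixes $e$, then $H\subseteq L_\lambda$.*

*Proof.* Choose a $G$-module $W$ in which $H$ is the stabilizer of a line. After adding a faithful module, we may assume $G\subseteq \mathrm{GL}(W)$. Let $A\subseteq\operatorname{End}(W)$ be the linear span of $H$. Every element of $A$ maps the line into itself, so $A\cap G=H$. Hence the stabilizer of $A$, for the conjugation action of $G$ on $\operatorname{End}(W)$, is exactly $N$.

Choose a basis $a_1,\dots,a_d$ of $A$, let $m=[N:N^\circ]$, and put
$$w=a_1\wedge\dots\wedge a_d,\qquad e=w^{\otimes m}\in E=\Big(\textstyle\bigwedge^d\operatorname{End}(W)\Big)^{\otimes m}.$$

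(a) The stabilizer of the line $kw$, and hence of the line $ke$, is $N$. The group $N$ acts on $kw$ by a character $\delta$, which is trivial on $C_G(H)$. It suffices to show that $\delta(N^\circ)=1$, since then $\delta^m=1$. Characters are trivial on unipotent elements, so by the Jordan decomposition it suffices to show that $\delta(T)=1$ for each torus $T\subseteq N$.

The group $M=(HT)^\circ=H^\circ T$ is reductive, since $H^\circ$ is reductive and $M/H^\circ$ is a torus. So $M=Z\,[M,M]$, where $Z$ is the connected centre of $M$. The torus $Z$ is normalized by $H$ and centralized by $H^\circ$. For $z\in Z$, the element
$$\prod_{h\in H/H^\circ}hzh^{-1}$$
is therefore well defined and commutes with $H$. Applying $\delta$ gives $\delta(z)^{[H:H^\circ]}=1$. As $Z$ is connected, $\delta(Z)=1$. Hence $\delta$ is trivial on $M$, which contains $T$.

(b) If $H\subseteq P_\lambda$, then $A\subseteq\operatorname{End}(W)_{\lambda,\ge0}$, and so $e\in E_{\lambda,\ge0}$.

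(c) If moreover $\lambda$ fixes $e$, then $\lambda$ preserves $A$, and its weights on $A$ are nonnegative with sum zero. They are therefore all zero, so $\lambda$ commutes with $H$. ∎

**Proposition 5.** *If (iv) holds, then $N$ is reductive and $H$ is $G$-completely reducible.*

*Proof.* Take $e\in E$ as in Lemma 4. We first show that $Ge$ is closed. Suppose that the closed $G$-stable set $D=\overline{Ge}\setminus Ge$ is nonempty. Choose $f\in k[E]$ vanishing on $D$ but not at $e$, and let $F$ be the finite-dimensional span of its $G$-translates. Evaluation defines an equivariant morphism $\varphi\colon E\to F^*$ with $\varphi(D)=\{0\}$ and $\varphi(e)\ne0$. Then $\varphi(e)$ is nonzero, unstable and fixed by $N$, contrary to (iv).

So $Ge$ is closed, and $N=G_e$ is reductive by (D).

Now suppose $H\subseteq P_\lambda$. By Lemma 4(b), the limit $e_0=\lim_{t\to0}\lambda(t)e$ exists. It is fixed by $\lambda$ and lies in the closed orbit $Ge$. By (A), the set $P_\lambda U_{-\lambda}e_0$ contains a neighbourhood of $e_0$ in this orbit. It therefore contains $\lambda(t)e$ for some $t\neq0$. Since $\lambda(t)\in P_\lambda$, we obtain
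$$p^{-1}e=ue_0\qquad\text{for some }p\in P_\lambda,\ u\in U_{-\lambda}.$$
The vector $p^{-1}e-e_0$ involves only nonnegative $\lambda$-weights, while $ue_0-e_0$ involves only negative ones. These two vectors are equal, so both are zero, and $e=pe_0$.

Thus $\mu=p\cdot\lambda$ fixes $e$, and $P_\mu=P_\lambda\supseteq H$. Lemma 4(c) gives $H\subseteq L_\mu$, as required. ∎

## 6. Proof of the Theorem

Corollary 2 gives (i)⇒(iii). The implication (iii)⇒(iv) is immediate, because a cocharacter of $C_G(H)$ fixes every $N$-fixed vector. Proposition 5 gives (iv)⇒(i). So (i), (iii) and (iv) are equivalent.

If these conditions hold, then $N$ is reductive by Proposition 5, and (ii) follows from Proposition 3. Conversely, (ii) includes the reductivity of $N$, so it implies (iv) by Proposition 3. ∎
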